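\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Greedy bases of almost simple primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite permutation group. A greedy base for $G$ is obtained by repeatedly choosing a point in a longest orbit of the stabilizer of the points already chosen, until this stabilizer is trivial. Cameron conjectured in 1999 that, for primitive $G$, the size of a greedy base is at most an absolute constant times the minimal size of a base. We prove this for all almost simple primitive groups. In particular, greedy bases have bounded size in all non-standard actions, which is a greedy form of the Cameron--Kantor conjecture.
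\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a finite set and $G\le\sym(\Omega)$. A sequence of points is a \emph{base} if only the identity of $G$ fixes all of them, and $b(G)$ is the length of a shortest base. A sequence is \emph{irredundant} if each of its points makes the pointwise stabilizer strictly smaller. An irredundant base $(\omega_1,\dots,\omega_t)$ is \emph{greedy} if each $\omega_i$ lies in a longest orbit of $G_{(\omega_1,\dots,\omega_{i-1})}$. We write $\GG(G)$ for the largest size of a greedy base.

The cost of many algorithms for permutation groups depends on the size of the base they are given. Blaha~\cite{Blaha} proved that finding a shortest base is NP-hard, whereas a greedy base is easy to compute. He also proved that $\GG(G)=O(b(G)\log\log|\Omega|)$, and that intransitive groups attain this bound. Cameron's \emph{Greedy Conjecture}~\cite{Cam} asserts that $\GG(G)\le c\,b(G)$ for primitive $G$, with $c$ an absolute constant.

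This inequality was established for primitive groups of odd order by Brenner, del Valle and Roney-Dougal~\cite{BdR}, and for groups of diagonal type by Huang and Roney-Dougal~\cite{HR}. Among almost simple groups, del Valle~\cite{dV} dealt with sporadic socles. Del Valle and Roney-Dougal~\cite{dVR} dealt with alternating socles, leaving open the actions of $\sym(n)$ and $\alt(n)$ on $r$-sets with $2r<n<4r^2$. For groups of Lie type of unbounded rank we know of no general result in this direction.

Recall that an almost simple primitive group is \emph{standard} if, up to permutation isomorphism, its socle is an alternating group acting on subsets or partitions, or a classical group in a subspace action. Liebeck and Shalev~\cite{LSh} proved the conjecture of Cameron and Kantor~\cite{CK} that $b(G)$ is bounded when $G$ is not standard. Possible strengthenings are discussed by Gill and Liebeck~\cite{GL}, who show that no such bound holds for arbitrary irredundant bases, or even for bases that are minimal under inclusion. Our main theorem, whose proof is completed in Section~\ref{sec:main}, settles the almost simple case of the Greedy Conjecture and shows that a bound does hold for greedy bases.

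\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that the following hold for every finite almost simple primitive group $G$.
\begin{itemize}
\item[1.] $\GG(G)\le c\,b(G)$.
\item[2.] If $G$ is not standard, then $\GG(G)\le c$.
\end{itemize}
\end{thm}

By the O'Nan--Scott theorem, a primitive group which is basic (that is, preserves no product structure) and has non-abelian socle is almost simple or of diagonal type. In the second case $\GG(G)\le\frac43b(G)$ by~\cite{HR}. This gives the following consequence.

\begin{cor}
The Greedy Conjecture holds for basic primitive groups with non-abelian socle.
\end{cor}

We make no claim about the other primitive groups, and we have not computed $c$. The proof depends on the classification of finite simple groups.

Some of our steps resemble the method used by Lucchini, Morigi and Moscatiello~\cite[Section 4]{LMM} to show that a primitive group of product type has irredundant bases of different sizes. They compare two sequences inside a normal subgroup whose stabilizers are explicit, and bound separately what the quotient can contribute. Their shorter sequence consists of diagonal points, which deal with all the direct factors at once. We use their separation of normal subgroup and quotient in Lemma~\ref{lem:finish}(2), and loosely similar comparisons show that a greedy sequence cannot fall far behind a well chosen one (see Propositions~\ref{prop:BC} and~\ref{prop:A}).

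The main difficulty is that a greedy choice controls the order of the next stabilizer but not its structure. For a classical group of dimension $n$ over $\FF_q$, we get around this by counting orbits on tuples up to a factor $q^{O(n)}$. These counts force the greedy stabilizers down to order $q^{O(n)}$ within $O(b(G))$ steps. From there fixed point ratios finish the job, in the spirit of~\cite{CK,LSh,HR}. Alternating socles are treated in Section~\ref{sec:alt}, and classical socles in Sections~\ref{sec:sub} and~\ref{sec:nonsub}.

\section{Preliminaries}

All implied constants are absolute. Throughout, $\omega_1,\omega_2,\dots$ is an arbitrary greedy base for $G$, continued by arbitrary points, and
$$K_0:=G,\qquad K_t:=G_{(\omega_1,\dots,\omega_t)},\qquad \delta_t:=\frac{|G|}{|K_t|\,|\Omega|^t}.$$
Thus $\delta_t$ is the proportion of $\Omega^t$ occupied by the orbit of $(\omega_1,\dots,\omega_t)$. We write $\fpr(x)$ for the proportion of points fixed by $x$, and $\varphi(G)$ for the maximum of $\fpr(x)$ over $1\ne x\in G$.

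\begin{rem}\label{rem:greedy}
The index $|K_t:K_{t+1}|$ is at least the length of any orbit of any subgroup of $K_t$.
\end{rem}

\begin{lemma}\label{lem:finish}
Let $0<\varphi<1$ with $\varphi(G)\le\varphi$.
\begin{enumerate}
\item If $\varphi^s|K_t|\le1$, then $K_{t+s}=1$.
\item If $N\trianglelefteq G$ and the irredundant sequences for $N$ have length at most $l$, then
$$\GG(G)\le l+1+\frac{2\log|G:N|}{\log(1/\varphi)}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The average order of a point stabilizer in $K_t$ is $\sum_{x\in K_t}\fpr(x)$. Hence $|K_{t+1}|-1\le\varphi(|K_t|-1)$, which gives (1).

For (2), let $\tau$ be the first index with $\varphi|K_\tau|\le1$, so that $K_{\tau+1}=1$. If $t<\tau$, then $|K_{t+1}|$ is at most $2\varphi|K_t|$ and at most $|K_t|/2$, so $|K_t:K_{t+1}|\ge\varphi^{-1/2}$. There are at most $l$ values of $t$ with $N\cap K_{t+1}<N\cap K_t$. For all other $t<\tau$ we have $|K_tN:K_{t+1}N|=|K_t:K_{t+1}|\ge\varphi^{-1/2}$, and the product of these indices is at most $|G:N|$.
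\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $\Lambda\subseteq\Omega^{t+1}$ meets at most $o$ orbits of $G$ and that $|\Lambda|\ge(1-\delta_t/2)|\Omega|^{t+1}$. Then $\delta_{t+1}\ge\delta_t/(2o)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of $(t+1)$-tuples whose first $t$ entries form a $G$-image of $(\omega_1,\dots,\omega_t)$. It has density $\delta_t$ in $\Omega^{t+1}$, so $\Sigma\cap\Lambda$ has density at least $\delta_t/2$. By the choice of $\omega_{t+1}$, every orbit contained in $\Sigma$ has density at most $\delta_{t+1}$.
\end{proof}

From now on $G$ is almost simple and primitive, with socle $T$.

\begin{lemma}\label{lem:comm}
If every proper subgroup of $T$ has index at least $\mu$, then $\varphi(G)^2\le\varphi(T)+1/\mu$.
\end{lemma}
\begin{proof}
Let $1\ne x\in G$ and choose $g\in T$ uniformly at random. As $T$ is transitive, the expected proportion of points fixed by both $x$ and $x^g$ is $\fpr(x)^2$. These points are fixed by $[x,g]\in T$, and $[x,g]=1$ with probability $1/|T:C_T(x)|\le1/\mu$.
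\end{proof}

\begin{prop}\label{prop:rank}
There is an absolute $\varepsilon_0>0$ such that $\varphi(G)\le q^{-\varepsilon_0}$ whenever $T$ is of Lie type over $\FF_q$. Consequently $\GG(G)$ is bounded in terms of the rank of $T$.
\end{prop}
\begin{proof}
Since $\varphi(G)<1$, finitely many groups may be ignored. If $T\ne\PSL(2,q)$, then $\varphi(G)\le4/(3q)$ with finitely many exceptions, by~\cite[Theorem 1]{LSaxl}. If $T=\PSL(2,q)$, a non-trivial irreducible character $\chi$ of $T$ has degree at least $(q-1)/2$, and $|\chi(x)|^2\le|C_T(x)|\le q+1$ for $x\ne1$. So proper subgroups have index at least $(q+1)/2$, and decomposing the permutation character gives $\varphi(T)=O(q^{-1/2})$. Then $\varphi(G)=O(q^{-1/4})$ by Lemma~\ref{lem:comm}. Finally, $\log_q|G|$ is bounded in terms of the rank, so Lemma~\ref{lem:finish}(1) applies.
\end{proof}

\subsection{Results on finite classical groups}\label{subsec:classical}

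A \emph{classical space} is an $n$-dimensional space $V$ over $\FF_q$ which carries either no form (the \emph{linear case}), or a hermitian, alternating or quadratic form whose associated sesquilinear form $\beta$ is non-degenerate. Note that $q$ is a square in the hermitian case. Let $I=I(V)$ be the isometry group, with $I=\GL(V)$ in the linear case. Put $\theta=1$ in the linear case and $\theta=1/2$ otherwise. We write
$$A\preceq B\quad\text{if}\quad A\le q^{O(n)}B,\qquad\text{and}\qquad A\approx B\quad\text{if}\quad A\preceq B\preceq A.$$

Let $x$ be a linear transformation of $V$. For $i=(\lambda,j)$, with $\lambda\in\overline{\FF}_q$ and $j\ge1$, let $n_i(x)$ be the number of Jordan blocks of $x$ with eigenvalue $\lambda$ and size at least $j$. Then $\sum_in_i(x)=n$, and we set
$$\|x\|:=\Big(\sum_in_i(x)^2\Big)^{1/2}\le n.$$
By a classical formula of Frobenius, the linear maps intertwining two transformations $x$ and $y$, possibly of different spaces, form a space of dimension $\sum_in_i(x)n_i(y)$.

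\begin{lemma}\label{lem:norm}
If $x$ leaves $U$ invariant, and induces $y$ on $U$ and $z$ on $V/U$, then $\|x\|\le\|y\|+\|z\|$.
\end{lemma}
\begin{proof}
Consider homomorphisms of $\FF_q[x]$-modules. Left exactness and the Cauchy--Schwarz inequality give
$$\|x\|^2=\dim\Hom(V,V)\le\dim\Hom(V,U)+\dim\Hom(V,V/U)\le\|x\|(\|y\|+\|z\|).\qedhere$$
\end{proof}

The next statement is a weak form of known results, and is valid in all dimensions and characteristics. For the number of classes see~\cite[Section 3]{FG}. The centralizer orders were determined by Wall~\cite{Wall}. They can also be obtained from the Jordan decomposition and the description of unipotent centralizers in~\cite[Chapters 3--7]{LSeitz}.

\begin{prop}\label{prop:cent}
The group $I$ has at most $q^{O(n)}$ conjugacy classes, and $|C_I(x)|\approx q^{\theta\|x\|^2}$ for all $x\in I$. In particular $|I|\approx q^{\theta n^2}$.
\end{prop}

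For parabolic actions we need a finite analogue of the usual dimension bound for generalized Springer fibres.

\begin{lemma}\label{lem:HC}
Let $\Gamma$ be the group of rational points of a connected reductive group over a finite field. Let $P$ be a parabolic subgroup of $\Gamma$ with Levi complement $L$, and let $W$ and $W_L$ be the Weyl groups of the $BN$-pairs of $\Gamma$ and $L$. For $x\in\Gamma$ and $y\in L$, the number of cosets $Pg$ such that $gxg^{-1}$ lies in $P$ and projects into $y^L$ is at most
$$\big(|W:W_L|\,|C_\Gamma(x)|/|C_L(y)|\big)^{1/2}.$$
\end{lemma}
\begin{proof}
Let $R_L^\Gamma$ be Harish-Chandra induction of class functions, and ${}^*R_L^\Gamma$ its adjoint for the usual inner products. We show by induction on the rank that the operator norm satisfies $\|R_L^\Gamma\|^2\le|W:W_L|$. This is clear if $L=\Gamma$. Otherwise we use the Mackey formula~\cite[Theorem 5.1]{DM}
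$${}^*R_L^\Gamma\circ R_L^\Gamma=\sum_{w}R_{L\cap{}^wL}^L\circ{}^*R_{L\cap{}^wL}^{{}^wL}\circ\operatorname{ad}w,$$
where $w$ runs over the distinguished representatives of $W_L\backslash W/W_L$. By induction the term indexed by $w$ has norm at most $|W_L:W_L\cap{}^wW_L|$, and these indices add up to $|W:W_L|$.

If $f$ is the characteristic function of $y^L$, the number to be estimated is $(R_L^\Gamma f)(x)$. Its square, divided by $|C_\Gamma(x)|$, is at most $\langle R_L^\Gamma f,R_L^\Gamma f\rangle\le|W:W_L|/|C_L(y)|$.
\end{proof}

Now assume $n\ge13$. Let $S\le I$ be the quasisimple group $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, so that $|I:S|\le q^2$.

\begin{defn}
A pair $(X,Y)$ of subspaces of $V$ is \emph{admissible} if $\dim X+\dim Y=n$ and, outside the linear case, $Y=X^\perp$. For subspaces $X$ and $Y$, let $N(X,Y)$ be the group of all $g\in S$ which fix $X$ pointwise and satisfy $V(g-1)\le Y$.
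\end{defn}

Observe that $N(X,X^\perp)$ is the whole pointwise stabilizer of $X$ in $S$.

\begin{lemma}\label{lem:witt}
Let $(X,Y)$ be admissible, with $\dim Y=j$.
\begin{enumerate}
\item Every orbit of $N(X,Y)$ on $V\setminus X$ has length at least $q^{j-5}$.
\item If $(X_1,Y_1)$ is admissible, $X\le X_1$, $Y_1\le Y$ and $\dim Y_1=j-e$, then
$$|N(X,Y):N(X_1,Y_1)|\ge q^{\theta(j^2-(j-e)^2)-5e}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to prove (2) for $e=1$, since we can insert intermediate admissible pairs. Let $v\in V\setminus X$.

In the linear case, take $f\in V^*$ vanishing on $X$ with $f(v)=1$. The maps $w\mapsto w+f(w)y$ with $y\in Y\cap\ker f$ lie in $N(X,Y)$ and send $v$ to at least $q^{j-1}$ vectors. This proves (1), and shows that $|N(X,Y):N(X_1,Y)|\ge q^{j-1}$. Now fix $y\in Y\setminus Y_1$ and let $f$ vary over the functionals vanishing on $X_1+\langle y\rangle$. The same formula defines a subgroup of $N(X_1,Y)$ of order at least $q^{j-2}$ which meets $N(X_1,Y_1)$ trivially. This proves (2).

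In the other cases (2) follows from (1). Choose $z\in Y$ with $\beta(v,z)\ne0$, and consider the vectors $y\in Y\cap z^\perp$ for which $v+y$ and $v$ have the same norm (quadratic or hermitian, as appropriate). This is a polynomial equation of degree at most $2$, over $\FF_q$ or $\FF_{\sqrt q}$, and $y=0$ is a solution. By Warning's theorem~\cite{War}, a soluble equation of degree $d$ is satisfied by a proportion at least $q^{-d}$ of all vectors. So there are at least $q^{j-3}$ such $y$. For each of them $v+y\notin X$, because $\beta(v+y,z)\ne0$. By Witt's lemma some element of $I$ fixes $X$ pointwise and maps $v$ to $v+y$. Passing from $I$ to $S$ divides the orbit length by at most $q^2$.
\end{proof}

\begin{rem}\label{rem:vectors}
Taking $X=0$, we see that the orbits of $S$ on the non-zero vectors of $V$ have length at least $q^{n-5}$. The same is true for $V^*$.
\end{rem}

\section{Alternating socle}\label{sec:alt}

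By~\cite[Theorem 1.2]{dVR}, if $T=\alt(n)$ then $\GG(G)\le11\,b(G)$, except possibly when $G$ acts on $r$-sets with $2r<n<4r^2$. Here we cover these exceptions. The inequality~\eqref{eq:exchange} and the reduction to the symmetric group already appear in~\cite{dVR}.

\begin{prop}\label{prop:alt}
Let $G$ be $\sym(n)$ or $\alt(n)$ acting on $r$-sets, with $n>2r$. Then $\GG(G)=O(b(G))$.
\end{prop}
\begin{proof}
Put $p=n/r>2$. Since $\binom nr\le(3p)^r$ and $|G|\le|\Omega|^{b(G)}$, it is enough to show that $\GG(G)=O(p\log n/\log p)$. The stabilizer in $\sym(n)$ of a sequence of subsets is a Young subgroup $Y$, and $|Y\cap\alt(n)|=\max(1,|Y|/2)$. So a greedy base for $\alt(n)$ with its last point removed is a proper initial segment of a greedy base for $\sym(n)$. We may therefore assume $G=\sym(n)$.

Suppose $K_t\ne1$. Then $K_t$ is the direct product of the symmetric groups on the cells of a partition of $\{1,\dots,n\}$. Let $n_i$ be the sizes of the cells, let $M\ge2$ be the largest of them, and let $\omega_{t+1}$ meet the $i$-th cell in $r_i$ points. The orbit length $\prod_i\binom{n_i}{r_i}$ cannot be increased by moving a point of $\omega_{t+1}$ from one cell to another. Hence
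\begin{equation}\label{eq:exchange}
\frac{n_j+1}{r_j+1}\le\frac{n_i+1}{r_i}\qquad\text{whenever }r_i\ge1,
\end{equation}
the cases $i=j$ and $r_j=n_j$ being trivial. Let $\lambda$ be the minimum of the right-hand side. Then for all $j$
\begin{equation}\label{eq:lambda}
\frac{n_j+1}{\lambda}-1\le r_j\le\frac{n_j+1}{\lambda}.
\end{equation}
As $n>2r$, some cell has $n_j\ge2r_j+1$, and so $\lambda\ge2$. Put $L=4\sqrt p$. We divide the steps into three kinds.

First suppose $\lambda\ge L$. Then $n_i/r_i\ge L-1\ge\sqrt p$ whenever $r_i\ge1$, so $|K_t:K_{t+1}|\ge p^{r/2}$. There are at most $2p\log n/\log p$ such steps.

Next suppose $\lambda<L$ and $M\ge4L$. By~\eqref{eq:lambda}, a cell with $n_j\ge2L$ has $n_j/(2L)\le r_j\le3n_j/4$, while the other cells have size at most $M/2$. So $M$ is multiplied by at most $1-1/(2L)$. There are $O(\sqrt p\log n)$ such steps.

Finally suppose $M<4L$. If $\omega_{t+1}$ meets every cell of size $M$, then it splits each of them, because $r_j\le(M+1)/2<M$. So $M$ decreases, and this happens at most $4L$ times. Otherwise~\eqref{eq:lambda} gives $\lambda\ge M+1$, and then $\omega_{t+1}$ consists of one point from each of $r$ cells of size $M$. The number of cells increases by $r$, and this happens at most $p$ times.

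Each of these counts is $O(p\log n/\log p)$.
\end{proof}

\section{Subspace actions}\label{sec:sub}

In this section and the next, $T=S/Z(S)$ is a classical group as in Subsection~\ref{subsec:classical}, and $n\ge n_0$ for a sufficiently large absolute constant $n_0\ge13$. Then $|G:T|\le q^{O(1)}$, and proper subgroups of $T$ have index at least $q^{n/2}$ (see~\cite[Tables 5.1.A and 5.2.A]{KL}).

We say that $G$ has a \emph{subspace action} if the $S$-set $\Omega$ is an orbit of one of the following objects, where $1\le k\le n/2$:
\begin{itemize}
\item[(A)] a $k$-dimensional subspace $U$, in the linear case;
\item[(B)] an admissible pair $(U,U')$ with $\dim U=k$ and $U\le U'$, where $k<n/2$ in the linear case and $U$ is totally singular otherwise;
\item[(C)] an admissible pair $(U,U')$ with $\dim U=k$ and $V=U\oplus U'$;
\item[(D)] for $q$ even, a non-singular $1$-space of an orthogonal space, or a quadratic form polarizing to the form of a symplectic space. Here we put $k=1$.
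\end{itemize}
Up to replacing $V$ by its dual, this list contains all the subspace actions of~\cite{LSh}, including those that arise from graph automorphisms of $\PSL(n,q)$.

\begin{lemma}\label{lem:fpr}
We have $b(G)\ge n/(8k)$, and $\varphi(G)\le q^{-\varepsilon_1k}$ for an absolute $\varepsilon_1>0$.
\end{lemma}
\begin{proof}
The first claim holds because $|G|\ge q^{n^2/4}$ and $|\Omega|\le q^{2nk}$. For the second, Proposition~\ref{prop:rank} allows us to assume $k\ge18$. Let $x\in S$ be non-scalar, and let $U$ be the $k$-space belonging to a random point of $\Omega$.

By Remark~\ref{rem:vectors}, a given non-zero functional vanishes on $U$ with probability at most $q^{n-k}/q^{n-5}$. There are at most $q$ eigenspaces of $x$, each inside a hyperplane. So $x$ acts on $U$ as a scalar with probability at most $q^{6-k}$.

Now pick $v\in U$ at random. Given $v$, the distribution of $U$ is invariant under $S_v$. If $vx\notin\langle v\rangle$, then the $S_v$-orbit of $vx$ has length at least $q^{n-6}$ by Lemma~\ref{lem:witt}. Hence $vx\in U\setminus\langle v\rangle$ with probability at most $q^k/q^{n-6}\le q^{6-k}$. On the other hand, if $x$ fixes $U$ and is not scalar on it, then its eigenspaces contain at most $q^{k-1}+q-1\le\frac34q^k$ vectors of $U$. So this event has probability at most $4q^{6-k}$.

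Thus $\varphi(T)\le5q^{6-k}$, and Lemma~\ref{lem:comm} gives $\varphi(G)^2\le q^{9-k}\le q^{-k/2}$.
\end{proof}

\begin{prop}\label{prop:D}
In case {\rm(D)} we have $\GG(G)\le n+O(1)$.
\end{prop}
\begin{proof}
Here $T=S$. As $q$ is even, an isometry fixing a non-singular $1$-space fixes its vectors. If $Q$ is one quadratic form polarizing to $\beta$, then every other is $Q+\beta(\,\cdot\,,v)^2$ for a unique $v$, and an isometry of $Q$ fixes this form exactly when it fixes $v$. So in both cases the points of an irredundant sequence for $T$, after the first, correspond to linearly independent vectors. Apply Lemma~\ref{lem:finish}(2) with $N=T$, $l=n+1$ and $\varphi=q^{-\varepsilon_1}$.
\end{proof}

In the remaining cases our aim is to find $t=O(n/k)$ with $|K_t|\preceq1$.

\subsection{Actions on admissible pairs}

In case (B) put $s=4$ and $m=n-2k$. In case (C) put $s=3$ and $m=n-k$. Either way $n-sk=m-2k$. We write $z_+=\max(z,0)$. The first lemma does not require primitivity.

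\begin{lemma}\label{lem:orbits}
Let $\Delta$ be an $S$-orbit as in {\rm(B)} or {\rm(C)}, and let $o_t$ be the number of orbits of $S$ on $\Delta^t$. Then
$$o_t\preceq1\quad\text{for }t<s,\qquad\text{and}\qquad o_s\,|S|/|\Delta|^s\preceq q^{\theta(n-sk)_+^2}.$$
In case {\rm(C)}, moreover, $|\Delta|\approx q^{2\theta k(n-k)}$.
\end{lemma}
\begin{proof}
Put $\Gamma=I$, except for orthogonal spaces in case (B), where we put $\Gamma=\mathrm{SO}(V)$ for $q$ odd and $\Gamma=\Omega(V)$ for $q$ even. As $|\Gamma:S|\le q^2$, we may replace $S$ by $\Gamma$ and $\Delta$ by the $\Gamma$-orbit containing it. Note that the estimates of Proposition~\ref{prop:cent} pass to subgroups of index $2$. Write $\fix(x)$ for the number of fixed points of $x$ on $\Delta$. The orbit-counting lemma gives
\begin{equation}\label{eq:count}
o_t\preceq\max_{x\in\Gamma}\ \fix(x)^t\,q^{-\theta\|x\|^2}.
\end{equation}
Let $x\in\Gamma$ have a fixed point.

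In case (C) the point stabilizer is $H=I(U)\times I(U')$, so $|\Delta|\approx q^{\theta(n^2-k^2-m^2)}$, which is the last assertion. We have $\fix(x)=\sum_y|C_I(x)|/|C_H(y)|$, where $y=(y_1,y_2)$ runs over representatives of the $H$-classes in $x^I\cap H$. Take the largest term, and put $u=\|y_1\|$ and $w=\|y_2\|$. By Proposition~\ref{prop:cent} and Lemma~\ref{lem:norm},
$$\fix(x)\preceq q^{\theta(\|x\|^2-u^2-w^2)},\qquad\|x\|\le u+w.$$
In this case we define $f_t(u,w)=(t-1)(u+w)^2-tu^2-tw^2$.

In case (B) the point stabilizer is parabolic. Its Levi complement $L$ is $\GL(U)\times\GL(U'/U)\times\GL(V/U')$ in the linear case, and has index at most $2$ in $\GL(U)\times I(U'/U)$ otherwise. Thus $|\Delta|\approx q^{\theta(n^2-2k^2-m^2)/2}$. The index $|W:W_L|$ is a trinomial coefficient in the linear case, and otherwise at most $2^k\binom lk$, where $l$ is the Witt index. So it is at most $3^n$. Let $y\in L$ induce transformations of norms $u_1,w,u_2$ on $U$, $U'/U$, $V/U'$, and define $u\ge0$ by $2u^2=u_1^2+u_2^2$. Outside the linear case $u_1=u_2$, by duality. In all cases $|C_L(y)|\approx q^{\theta(2u^2+w^2)}$ and $u_1+u_2\le2u$. Apply Lemma~\ref{lem:HC} to a class $y^L$ that accounts for the most fixed points of $x$. Together with Lemma~\ref{lem:norm}, this gives
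$$\fix(x)\preceq q^{\theta(\|x\|^2-2u^2-w^2)/2},\qquad\|x\|\le2u+w.$$
In this case we define $f_t(u,w)=(\frac t2-1)(2u+w)^2-tu^2-\frac t2w^2$.

In both cases $(u,w)$ lies in the rectangle $[0,k]\times[0,m]$. For $2\le t\le s$, we deduce from~\eqref{eq:count} and the value of $|\Delta|$ that
$$o_t\preceq q^{\theta\max f_t},\qquad|\Delta|^t/|S|\approx q^{\theta f_t(k,m)},$$
the maximum being taken over the rectangle. Expanding, we find in both cases
$$f_{s-1}(u,w)=-(u-w)^2,\qquad f_s(u,w)=su^2-(w-2u)^2.$$
Hence $o_t\le o_{s-1}\preceq1$ for $t<s$.

If $m\ge2k$, then $\max f_s\le sk^2=f_s(k,m)+(m-2k)^2$, as required. Suppose $m<2k$. Recalling that $k\le m$ when $s=3$, we see that $f_s(k,m)\ge0$, and that $f_s$ is non-decreasing along each of the two sides $u=k$ and $w=m$. By homogeneity, a positive maximum is attained on one of these sides. So $\max f_s=f_s(k,m)$, as required.
\end{proof}

\begin{prop}\label{prop:BC}
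In cases {\rm(B)} and {\rm(C)} there is $t\le n/k+4$ with $|K_t|\preceq1$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:transfer}, applied with $\Lambda=\Omega^{t+1}$ for each $t<s$, gives $\delta_s\ge(2^so_1\cdots o_s)^{-1}$. So by Lemma~\ref{lem:orbits}
\begin{equation}\label{eq:start}
|K_s|\preceq q^{\theta(n-sk)_+^2}.
\end{equation}
We compare the later steps with a chain of subgroups $N(X,Y)$. Put $j_t=n-tk-7$, and suppose that $t\ge s$ and $j:=j_t>7$. Write $\omega_i=(U_i,U_i')$. There is an admissible pair $(X,Y)$ with $\dim Y=j$ such that $U_i\le X$ and $Y\le U_i'$ for all $i\le t$. Then $N(X,Y)$ fixes $\omega_1,\dots,\omega_t$.

Let $e=\min(k,j-7)$. Take $(U,U')\in\Omega$ and an admissible pair $(E,E')$ with $E\le U$, $U'\le E'$ and $\dim E=e$. We claim that, after translating both pairs by a suitable element of $S$,
$$U\cap Y=0,\qquad E\cap X=0,\qquad U'+X=V,\qquad E'+Y=V.$$
Indeed, by Remark~\ref{rem:vectors}, a random translate violates the first condition with probability less than $q^{k+j}/q^{n-5}\le1/4$, and the second with probability less than $q^{e+n-j}/q^{n-5}\le1/4$. The same estimates, applied to annihilators in $V^*$, hold for the other two conditions. This proves the claim.

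If $g\in N(X,Y)$ fixes $(U,U')$, then $U(g-1)\le U\cap Y=0$ and $V(g-1)=U'(g-1)\le U'\cap Y$. So $g\in N(X+E,Y\cap E')$. The pair $(X+E,Y\cap E')$ is admissible, and $\dim(Y\cap E')=j-e=\max(j_{t+1},7)$. By Remark~\ref{rem:greedy} and Lemma~\ref{lem:witt}(2),
$$\log_q|K_t:K_{t+1}|\ge\theta\big(j_t^2-\max(j_{t+1},7)^2\big)-5k.$$

Let $\tau$ be the first index with $\tau\ge s$ and $j_\tau\le7$, so that $\tau\le n/k+4$. If $\tau=s$, then $|K_\tau|\preceq1$ by~\eqref{eq:start}. Otherwise the inequalities above add up to
$$\log_q|K_s:K_\tau|\ge\theta(j_s^2-49)-5k\tau=\theta(n-sk)^2-O(n),$$
and again~\eqref{eq:start} gives $|K_\tau|\preceq1$.
\end{proof}

\subsection{Linear groups acting on subspaces}

In this subsection we are in case (A). Here degenerate tuples contribute too many orbits, so they must be discarded before we count. We use a relaxed version of Mumford's semistability condition for configurations of subspaces.

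\begin{lemma}\label{lem:balanced}
Let $k/n\le\rho\le1/2$ and $D\ge0$, and assume that $\eta:=t\rho(1-\rho)-1\ge0$. Let $\Lambda$ be the set of $(U_1,\dots,U_t)\in\Omega^t$ such that
$$\sum_{h=1}^t\dim(U_h\cap X)\le t\rho\dim X+D\qquad\text{for all subspaces }X\le V.$$
\begin{enumerate}
\item The complement of $\Lambda$ has density at most $q^{-kD+O(tn)}$ in $\Omega^t$.
\item The group $S$ has at most $q^{\eta n^2+(1-2\rho)nD+O(tn)}$ orbits on $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The number of $m$-subspaces of an $n$-space lies between $q^{m(n-m)}$ and $4q^{m(n-m)}$. It follows that a random $k$-space meets a given $m$-space in dimension $z$ with probability at most $16q^{-z(n-m-k+z)}$. Put $\gamma=(1-\rho)(n-m)+\rho m$, so that $\gamma\ge\rho n\ge k$. Then
$$z(n-m-k+z)\ge z\big((1-\rho)n-m+z\big)=\rho(1-\rho)m(n-m)+\gamma(z-\rho m)+(z-\rho m)^2.$$
Hence, if $z_1+\dots+z_t>t\rho m+D$, a random tuple meets a given $m$-space in dimensions $z_1,\dots,z_t$ with probability at most $16^tq^{-m(n-m)-kD}$. Now sum over all $m$-spaces and over the at most $(n+1)^{t+1}$ choices of $m,z_1,\dots,z_t$.

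(2) Let $x\in\GL(V)$ and write $n_i=n_i(x)$. Suppose that $x$ fixes $(U_1,\dots,U_t)\in\Lambda$, and let $z_{hi}=n_i(x|_{U_h})$. Given $i=(\lambda,j)$, let $f$ be the minimal polynomial of $\lambda$ over $\FF_q$, and let $d$ be its degree. The subspace $X=\ker f(x)\cap Vf(x)^{j-1}$ has dimension $dn_i$, and $\dim(U_h\cap X)\ge dz_{hi}$. Therefore $\sum_hz_{hi}\le t\rho n_i+D$. For every real $z$ we have
$$z(n_i-z)=\rho(1-\rho)n_i^2+(1-2\rho)n_i(z-\rho n_i)-(z-\rho n_i)^2,$$
and so
\begin{equation}\label{eq:types}
\sum_{h,i}z_{hi}(n_i-z_{hi})\le(1+\eta)\|x\|^2+(1-2\rho)nD.
\end{equation}
There are at most $q^{O(tn)}$ possibilities for the isomorphism types of the $\FF_q[x]$-modules $U_1,\dots,U_t$. The number of submodules of $V$ isomorphic to $U_h$ is at most $|\Hom(U_h,V)|/|\mathrm{Aut}(U_h)|\preceq q^{\sum_iz_{hi}(n_i-z_{hi})}$. By~\eqref{eq:types}, the number of fixed points of $x$ on $\Lambda$, divided by $|C_{\GL(V)}(x)|$, is at most $q^{\eta n^2+(1-2\rho)nD+O(tn)}$. Summing over the conjugacy classes bounds the number of orbits of $\GL(V)$, and passing to $S$ costs a factor at most $q$.
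\end{proof}

\begin{prop}\label{prop:A}
In case {\rm(A)} there is $t=O(n/k)$ with $|K_t|\preceq1$.
\end{prop}
\begin{proof}
Write $\omega_i=U_i$, and put $a=\lfloor(n-1)/k\rfloor\ge1$ and $\ell_t=-\log_q\delta_t$.

We first show that $U_1,\dots,U_a$ are independent and that $\ell_a\le a$. This is clear if $a=1$. If $a\ge2$, then $k<n/2$ and $G$ acts semilinearly. For $t<a$ the sum $U_1+\dots+U_t$ has codimension at least $k+1$. So more than half of all $k$-spaces meet it trivially, and its pointwise stabilizer in $S$ is transitive on these $k$-spaces. They therefore form the unique longest orbit of $K_t$, and $\delta_{t+1}\ge\delta_t/2$.

Next let $\tau=\lceil n^2/(k(n-k))\rceil$. Since $n^2/(k(n-k))=n/k+n/(n-k)$, we have $\tau\ge4$ and $a<\tau\le a+3$. We claim that
\begin{equation}\label{eq:rec}
\ell_t\le\big(tk(n-k)-n^2\big)_++(a+2)\ell_{t-1}+O(a^2n)\qquad\text{for }a<t\le\tau.
\end{equation}
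Lemma~\ref{lem:balanced}(2), with $t=4$, $\rho=1/2$ and $D=4k$, shows that $S$ has at most $q^{O(n)}$ orbits on $\Omega^4$. By Lemma~\ref{lem:transfer}, this gives~\eqref{eq:rec} for $t<4$. If $4\le t<\tau$, choose $\rho\in[k/n,1/2]$ with $\eta=0$, and if $t=\tau$ choose $\rho=k/n$. In both cases $\eta n^2=(tk(n-k)-n^2)_+$. Take $D=(\ell_{t-1}+Ctn)/k$, where the constant $C$ is large enough for the density in Lemma~\ref{lem:balanced}(1) to be at most $\delta_{t-1}/2$. Lemmas~\ref{lem:transfer} and~\ref{lem:balanced}(2) give $\ell_t\le\ell_{t-1}+\eta n^2+nD+O(tn)$. As $n/k\le a+1$, this proves~\eqref{eq:rec}.

Applying~\eqref{eq:rec} at most three times, we get $\ell_\tau\le\tau k(n-k)-n^2+O(a^4n)$. Since $|G|\le q^{n^2+O(1)}$ and $|\Omega|\ge q^{k(n-k)}$, it follows that
\begin{equation}\label{eq:a4}
\log_q|K_\tau|=O(a^4n).
\end{equation}
If $a=1$ we are done, so let $a\ge2$.

To remove the factor $a^4$ we compare the greedy sequence with a diagonal one. Write $V=V_0\oplus R$, where $V_0=U_1\oplus\dots\oplus U_a$ and $\dim R\le k$, and identify each $U_i$ with $\FF_q^k$. Let $A$ be a $k\times k$ companion matrix, and define two subspaces of $V_0$ by
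$$Z_1=\{(v,v,\dots,v)\mid v\in\FF_q^k\},\qquad Z_2=\{(vA,v,\dots,v)\mid v\in\FF_q^k\}.$$
Choose $E_1\le U_1$ and $E_2\le U_2$ of dimension $k-\dim R$, and a linear injection $\psi:R\to U_2$. Put
$$Z_3=R\oplus E_1,\qquad Z_4=R\oplus E_2,\qquad Z_5=\{v+v\psi\mid v\in R\}\oplus E_1.$$
An element of $\GL(V)$ fixing $U_1,\dots,U_a,Z_1,Z_2$ acts on all the $U_i$ by one and the same matrix, which commutes with $A$. This leaves at most $q^k$ possibilities for its restriction to $V_0$. If $g$ is trivial on $V_0$ and fixes $Z_3,Z_4,Z_5$, then $V(g-1)\le Z_3\cap Z_4\cap Z_5=0$, because each of these three spaces supplements $V_0$. So the stabilizer of $Z_1,\dots,Z_5$ in $K_a$ has order at most $B:=q^k|G:T|\preceq1$.

We finish as in Blaha's argument~\cite{Blaha}. For $t\ge a$, one of the five points $Z_i$ has a $K_t$-orbit of length at least $(|K_t|/B)^{1/5}$. Hence $|K_{t+1}|/B\le(|K_t|/B)^{4/5}$. By~\eqref{eq:a4}, we reach $|K_t|\le q^nB$ for some $t=\tau+O(\log a)$.
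\end{proof}

Propositions~\ref{prop:BC} and~\ref{prop:A} provide $t=O(n/k)$ with $|K_t|\le q^{O(n)}$. By Lemmas~\ref{lem:finish}(1) and~\ref{lem:fpr}, a further $O(n/k)$ steps complete the base. Together with Proposition~\ref{prop:D} and the bound $b(G)\ge n/(8k)$, this proves the following.

\begin{thm}\label{thm:sub}
If $G$ has a subspace action, then $\GG(G)=O(n/k)=O(b(G))$.
\end{thm}

\section{Non-subspace actions}\label{sec:nonsub}

We keep the assumptions on $T$, and suppose now that the action is not a subspace action. We show that two greedy steps already give a stabilizer of order $q^{O(n)}$.

\begin{lemma}\label{lem:J}
Let $J=J_1\times\dots\times J_s\le I$, where each $J_h$ is the isometry group of a classical space of dimension $m$ over $\FF_{q_1}$, and all these spaces have the same parameter $\theta_1\in\{1/2,1\}$. Assume that
\begin{itemize}
\item[(a)] $q_1^{sm}\le q^n$ and $q_1^{2\theta_1sm^2}\le q^{\theta n^2}$;
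\item[(b)] $\|y\|\le\frac n{sm}\sum_h\|y_h\|$ for all $y=(y_1,\dots,y_s)\in J$, where $\|y\|$ is computed on $V$ and $\|y_h\|$ on the natural module of $J_h$.
\end{itemize}
Then $|J\cap J^g|\preceq1$ for some $g\in S$.
\end{lemma}
\begin{proof}
By (b) and the Cauchy--Schwarz inequality, $\sum_h\|y_h\|^2\ge sm^2\|y\|^2/n^2$. By (a) and Proposition~\ref{prop:cent}, the group $J$ has at most $q^{O(n)}$ classes, and
$$|y^J|^2\preceq q_1^{2\theta_1sm^2(1-\|y\|^2/n^2)}\le q^{\theta(n^2-\|y\|^2)}\approx|y^I|.$$
Hence $|C\cap J|^2\preceq|C|$ for every conjugacy class $C$ of $I$. The average of $|J\cap J^g|$ over $g\in I$ is $\sum_C|C\cap J|^2/|C|\preceq1$, and the average over $S$ is at most $|I:S|$ times as large.
\end{proof}

\begin{prop}\label{prop:two}
We have $|K_2|\preceq1$.
\end{prop}
\begin{proof}
Let $H$ be the stabilizer of $\omega_1$ in $S$. Since $K_2$ is a two-point stabilizer of least order, we need $g\in S$ with $|H\cap H^g|\preceq1$. For any $J\le I$ we have
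\begin{equation}\label{eq:index}
|H\cap H^g|\le|H:H\cap J|^2\,|J\cap J^g|.
\end{equation}
By Aschbacher's theorem~\cite{Asch}, the group $G_{\omega_1}$ belongs to one of the classes $\CC_2,\dots,\CC_8$ or $\mathcal S$. We use the description of the classes $\CC_i$ in~\cite[Chapter 4]{KL}.

In class $\mathcal S$, the main theorem of~\cite{BGS} gives $b(G)=2$, apart from exceptions of bounded dimension. As $n\ge n_0$, we get $K_2=1$. In class $\CC_6$ we have $|H|\le q\cdot2^{O(\log^2n)}\preceq1$. In class $\CC_7$ we have $n=m^s$ with $m,s\ge2$, and $|H|\le q^{sm^2}s!\preceq1$.

Suppose that we are in class $\CC_2$, so $H$ preserves a decomposition $V=V_1\oplus\dots\oplus V_s$ into $m$-spaces, and that $m\le\sqrt n$. Then $s>2$, so in the presence of a form the summands are non-degenerate and pairwise orthogonal. Let $U$ be the sum of $\lfloor s/2\rfloor$ of them, let $U'$ be the sum of the others, and put $k=\dim U$. The stabilizer $J$ of $(U,U')$ in $S$ satisfies $|H:H\cap J|\le2^s$. By Lemma~\ref{lem:orbits}, $S$ has at most $q^{O(n)}$ orbits on $\Delta^2$, where $\Delta=(U,U')^S$. A largest one yields $g\in S$ with
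$$|J\cap J^g|\preceq|S|/|\Delta|^2\approx q^{\theta(n-2k)^2}\le q^{m^2}\le q^n,$$
and~\eqref{eq:index} applies.

In all the remaining cases we take $J$ as in the following table, where $r\ge2$ is an integer. Class $\CC_8$ occurs only in the linear case, because (D) is excluded.
\begin{center}
\begin{tabular}{llcccc}
\toprule
Class & $J$ consists of the isometries of & $s$ & $m$ & $q_1$ & $\theta_1$\\
\midrule
$\CC_2$ & the $s$ summands, $2\le s<\sqrt n$ & $s$ & $n/s$ & $q$ & $\theta$\\
$\CC_2$ & $V$ fixing two totally singular summands & $1$ & $n/2$ & $q$ & $1$\\
$\CC_3$ & the space over the extension field & $1$ & $n/r$ & $q^r$ & $\theta$\\
$\CC_4$ & the larger tensor factor, $r\le\sqrt n$ & $1$ & $n/r$ & $q$ & $\theta$\\
$\CC_5$ & the space over the subfield & $1$ & $n$ & $q^{1/r}$ & $\theta$\\
$\CC_8$ & the form & $1$ & $n$ & $q$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}
Up to a factor $q^{O(1)}$, the index $|H:H\cap J|$ is at most $s!$, $2$, $r$, $q^{r^2}$, $1$ and $1$ respectively. So $|H:H\cap J|\preceq1$. Condition (a) of Lemma~\ref{lem:J} is read off the table, using $\theta=1/2$ in the second row and $\theta=1$ in the last.

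Over $\overline{\FF}_q$, the $J$-module $V$ is a direct sum of $n/m$ modules. Each of them is the natural module of some $J_h$, up to duality and a field automorphism, and each $h$ occurs $n/(sm)$ times. Duality and field automorphisms preserve the norm of an element. So condition (b) follows from Lemma~\ref{lem:norm}, and we conclude by Lemma~\ref{lem:J} and~\eqref{eq:index}.
\end{proof}

\begin{thm}\label{thm:nonsub}
If the action of $G$ is not a subspace action, then $\GG(G)=O(1)$.
\end{thm}
\begin{proof}
By~\cite[Theorem $(\star)$]{LSh} there is an absolute $\varepsilon_2>0$ such that, in these actions, $\fpr(x)<|x^G|^{-\varepsilon_2}$ for every $x\in G$ of prime order. The maximum $\varphi(G)$ is attained at such an element, and $|x^G|\ge|T:C_T(x)|\ge q^{n/2}$. So $\varphi(G)\le q^{-\varepsilon_2n/2}$. Now apply Proposition~\ref{prop:two} and Lemma~\ref{lem:finish}(1).
\end{proof}

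\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We go through the possible socles $T$. There are only finitely many primitive groups with sporadic socle. If $T$ is alternating, then part 1 follows from~\cite[Theorem 1.2]{dVR} and Proposition~\ref{prop:alt}. If $T$ is exceptional, or classical of dimension less than $n_0$, then $\GG(G)$ is bounded by Proposition~\ref{prop:rank}. The other classical groups are covered by Theorems~\ref{thm:sub} and~\ref{thm:nonsub}. This proves part 1. By~\cite{LSh}, $b(G)$ is bounded when $G$ is not standard, so part 2 follows after increasing $c$.\qed

\end{document}
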